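\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{A Short Proof of the Oscillation Theorem for\\
Exponential Sums Related to Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vesalainen proved that, for $k\ll M^{1/8-\varepsilon}$, a positive proportion
of $[M,2M]$ is covered by intervals of length $\gg M^{1/2}\log^{-2}M$ on which
the sum of the coefficients of a holomorphic cusp form, twisted by $e(nh/k)$,
has modulus $\gg k^{1/2}M^{1/4}$ and argument in a prescribed interval of
length $3\pi/2+\varepsilon$. We give a short proof of this theorem.

After the truncated Voronoi identity has been applied, the proof uses little
more than termwise integration and the Cauchy--Schwarz inequality. It needs no
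moments beyond the second, no large value estimates and no mean square theorem
for short sums. It also gives the wider range $k\ll M^{1/2-\varepsilon}$ and
the smaller angle $\pi+\varepsilon$, where neither $1/2$ nor $\pi$ can be
improved.
\end{abstract}

\section{Introduction}

\subsection{Rationally twisted sums of Fourier coefficients}

Throughout,
\[F(z)=\sum_{n=1}^\infty a(n)\,n^{(\kappa-1)/2}\,e(nz)\]
is a fixed non-zero holomorphic cusp form of weight $\kappa$ for
$\mathrm{SL}(2,\mathbb Z)$. It need not be a Hecke eigenform, and its
coefficients may be complex. For coprime integers $h$ and $k\geqslant1$ we put
\[A\!\left(x,\frac hk\right)=\sum_{n\leqslant x}a(n)\,e\!\left(\frac{nh}k\right).\]
By Jutila's mean square formula \cite[Theorem 1.2]{Jutila1987a}, the root mean
square of this sum over $[M,2M]$ has order $k^{1/2}M^{1/4}$ when
$k\ll M^{1/2-\varepsilon}$. The oscillation theorem of Vesalainen
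\cite[Theorem 8]{Vesalainen}, which is the culmination of that paper, shows
that for $k\ll M^{1/8-\varepsilon}$ the sum keeps at least this size, and stays
in a prescribed sector, throughout many intervals of length
$\gg M^{1/2}\log^{-2}M$. For $\Omega$-results with a fixed twist, see also Liu
\cite{Liu}.

\subsection{Earlier proofs of oscillation results}

The prototype is the theorem of Heath-Brown and Tsang \cite{HBT} on intervals
without sign changes in the Dirichlet divisor problem. They compare the square
of the error term with the square of its largest increment over a short
interval. The increments are controlled by Jutila's mean square estimate for
short intervals \cite{Jutila1984} and a binary subdivision of the interval, and
a fourth moment estimate then gives a set of positive proportion. Tsang and
Zhai \cite{TsangZhai} and Ivi\'c and Zhai \cite{IvicZhai} obtained versions
with a prescribed sign, and Wu and Zhai \cite{WuZhai} proved the increment
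estimate for untwisted sums of cusp form coefficients. The same scheme, with
its need for a moment beyond the second, is used by Baluyot and Castillo
\cite{BaluyotCastillo} and in Zhai's recent survey \cite{Zhai}.

The proof in \cite{Vesalainen} carries this out uniformly in $k$. A large value
estimate, proved with Bombieri's inequality and exponent pairs, gives a third
moment bound. Together with results on the spacing of sums of four square
roots, this gives the fourth moment. A separate analysis gives the mean square
of short sums and then its maximal version. Finally, first moment estimates are
used to control the argument.

\subsection{The approach of this paper}

We keep Heath-Brown and Tsang's idea of comparing a function with its largest
increment. We apply it to the trigonometric sum $S$ in the Voronoi identity,
and make two changes.

First, we subdivide the frequencies instead of the interval. If $P$ is the part
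of $S$ with $U\leqslant n<2U$, then on average $P$ has size $U^{-1/4}$ and its
derivative has size $U^{1/4}$. The identity $(P^2)'=2PP'$ therefore bounds the
largest increment of $P$ at once. This device is the one in Gallagher's proof
of the large sieve \cite{Gallagher}.

Second, we compare $S$ and its increment without squaring them, by averaging
their difference against a non-negative weight $1\pm\cos$ which picks out one
term of $S$. The concluding Cauchy--Schwarz step, which is the usual
Paley--Zygmund argument, then needs only a second moment. The sign of $S$ comes
with it. Weights of this kind are classical, and one is used in \cite{HBT} for
the opposite purpose of finding sign changes.

The individual devices are thus old. The contribution here is that together
they replace all the moment theorems listed above. Those theorems have their
own interest, and we neither use nor reprove them. The only facts about $F$
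used in the proof are the two classical ones in Subsection~\ref{classical},
both of which are also starting points of \cite{Vesalainen}.

\subsection{Notation}

We write $e(x)=e^{2\pi ix}$, and $\overline h$ is an inverse of $h$ modulo $k$.
Arguments of complex numbers are taken modulo $2\pi$, and $|E|$ is the Lebesgue
measure of a set $E$. The number $\varepsilon\in\left]0,1/2\right[$ is
arbitrary but fixed. Implied constants, and the meaning of ``sufficiently
large'', may depend on $F$, on $\varepsilon$ and on the constants implied in
the hypotheses, but on nothing else.

\section{The results}

Theorem 8 of \cite{Vesalainen} is the following statement with $1/8$ in place
of $1/2$ in the range of $k$, and with $3\pi/2$ in place of $\pi$.

\begin{theorem}\label{oscillation}
Suppose that $M$ is sufficiently large, that $(h,k)=1$ and
$1\leqslant k\ll M^{1/2-\varepsilon}$, and that $J$ is an interval of length
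$\pi+\varepsilon$. Then $[M,2M]$ contains $\gg M^{1/2}\log^2M$ pairwise
disjoint intervals, each of length $\gg M^{1/2}\log^{-2}M$, at every point $x$
of which
\begin{equation}\label{conclusion}
\left|A\!\left(x,\frac hk\right)\right|\gg k^{1/2}M^{1/4}
\qquad\text{and}\qquad
\arg A\!\left(x,\frac hk\right)\in J.
\end{equation}
\end{theorem}

Jutila's bound $A(x,h/k)\ll x^{1/2}$ from \cite{Jutila1987b} shows that
\eqref{conclusion} is possible only for $k\ll M^{1/2}$. Also, if $k=1$ and the
coefficients are real, then the sum is real, so no length smaller than $\pi$ is
admissible for $J$.

The proof naturally produces longer intervals.

\begin{theorem}\label{longer}
Under the hypotheses of Theorem \ref{oscillation}, put
\[L=\min\left\{k\,M^{1/2}\log^{-2}M,\ k^{-1/2}M^{3/4-\varepsilon/2}\right\}.\]
Then \eqref{conclusion} holds throughout $\gg M/L$ pairwise disjoint
subintervals of $[M,2M]$, each of length $\gg L$.
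\end{theorem}

For $k\ll M^{1/6-\varepsilon}$ the first term in the minimum is the smaller, so
in the range of \cite{Vesalainen} the length gains a factor $k$. In the whole
range $k\ll M^{1/2-\varepsilon}$ we have $L\gg L_0$, where
$L_0=M^{1/2}\log^{-2}M$. Theorem \ref{oscillation} therefore follows from
Theorem \ref{longer} by cutting each interval into
$\lceil L/L_0\rceil\asymp L/L_0$ equal parts.

\section{Classical theorems and three lemmas}

\subsection{Two facts on cusp forms}\label{classical}

From the theorem of Rankin \cite{Rankin} and Selberg \cite{Selberg} we need
only the upper bound
\begin{equation}\label{rankin}
\sum_{n\leqslant x}|a(n)|^2\ll x\qquad(x\geqslant1).
\end{equation}
The other fact is the truncated Voronoi identity
\cite[Theorem 1.1]{Jutila1987a}.

\begin{theorem}\label{voronoi}
If $(h,k)=1$, $1\leqslant k\leqslant x$ and $1\leqslant N\ll x$, then
\begin{multline*}
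A\!\left(x,\frac hk\right)
=\frac{k^{1/2}x^{1/4}}{\pi\sqrt2}\sum_{n\leqslant N}\frac{a(n)}{n^{3/4}}\,
e\!\left(\frac{-n\overline h}k\right)
\cos\!\left(\frac{4\pi\sqrt{nx}}k-\frac\pi4\right)\\
+O\bigl(k\,x^{1/2+\varepsilon}N^{-1/2}\bigr).
\end{multline*}
\end{theorem}

\noindent\emph{Remark on the normalization.}
This is the form quoted in \cite{Vesalainen}. Jutila uses unnormalized
coefficients, which amounts to the same formula for
$A^*(x)=\sum_{n\leqslant x}(n/x)^\rho a(n)\,e(nh/k)$ with $\rho=(\kappa-1)/2$.
The passage between the two is routine. Partial summation gives
$A(x,h/k)-A^*(x)=\rho\int_1^xA^*(y)\,\mathrm dy/y$, and the range
$y\leqslant k$ contributes $O(k)$ by \eqref{rankin}. On a subinterval of
$[Y,2Y]$ with $Y\geqslant k$, insert the formula with $N=Y$. The integral of
$y^{-3/4}\cos(4\pi\sqrt{ny}/k-\pi/4)$ is
$\ll\min\{Y^{1/4},kn^{-1/2}Y^{-1/4}\}\leqslant k^{1/2}n^{-1/4}$, so the
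subinterval contributes $O(kY^\varepsilon)$. Hence
$A(x,h/k)-A^*(x)\ll kx^\varepsilon$, which the error term absorbs.

\subsection{Lemmas on trigonometric sums}\label{trigonometric}

Let $T\geqslant1$, and write
\[\mean f=\frac1T\int\limits_{4T}^{5T}f(t)\,\mathrm dt
\qquad\text{and}\qquad
\norm f=\mean{|f|^2}^{1/2}.\]
Direct integration gives
\begin{equation}\label{integral}
\left|\mean{e^{i\lambda t}}\right|\leqslant\frac2{T\,|\lambda|}
\qquad(\lambda\in\mathbb R,\ \lambda\neq0).
\end{equation}
The first lemma is the standard crude mean value estimate.

\begin{lemma}\label{mean-value}
For $U\geqslant1$ and complex numbers $z_n$,
\[\Biggl\|\sum_{U\leqslant n<2U}z_n\,e^{i\sqrt n\,t}\Biggr\|^2
\ll w_U\sum_{U\leqslant n<2U}|z_n|^2,
\qquad\text{where}\quad w_U=1+\frac{U^{1/2}\log2U}T.\]
\end{lemma}

\begin{proof}
Expand the square. The diagonal gives $\sum|z_n|^2$. By \eqref{integral}, a
pair $\ell\neq n$ contributes
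\[\ll\frac{|z_\ell\,z_n|}{T\,|\sqrt\ell-\sqrt n|}
\ll\frac{U^{1/2}}T\cdot\frac{|z_\ell|^2+|z_n|^2}{|\ell-n|},\]
and for each $n$ the sum of $1/|\ell-n|$ over $\ell\neq n$ is $\ll\log2U$.
\end{proof}

Now let $N\geqslant2$ and
\begin{equation}\label{S}
S(t)=\sum_{n\leqslant N}c_n\cos\!\left(\sqrt n\,t-\frac\pi4\right),
\end{equation}
where the $c_n$ are real, vanish for $n>N$, and satisfy
\begin{equation}\label{coefficients}
\sum_{U\leqslant n<2U}c_n^2\ll U^{-1/2}\qquad(U\geqslant1).
\end{equation}
In sums over $U$, the variable runs through the numbers $1,2,4,\ldots$ not
exceeding~$N$.

\begin{lemma}\label{increments}
Suppose that $T\geqslant\log^3N$. Let $\delta>0$, and put
\[D(t)=\max_{0\leqslant u\leqslant\delta}\left|S(t+u)-S(t)\right|.\]
Then
\[\norm S\ll1\qquad\text{and}\qquad
\norm D^2\ll\delta\left(\log^2N+\frac{N^{1/2}\log N}T\right).\]
\end{lemma}

\begin{proof}
Let $P_U$ be the part of $S$ with $U\leqslant n<2U$. For any real $v$, the
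functions $P_U(t+v)$ and $P_U'(t+v)$ are real parts of sums as in Lemma
\ref{mean-value}, with $|z_n|=|c_n|$ and $|z_n|=\sqrt n\,|c_n|$ respectively.
Thus, uniformly in $v$,
\begin{equation}\label{blocks}
\norm{P_U(\cdot+v)}\ll w_U^{1/2}\,U^{-1/4}
\qquad\text{and}\qquad
\norm{P_U'(\cdot+v)}\ll w_U^{1/2}\,U^{1/4}.
\end{equation}
Summing the first bound over $U$ gives
$\norm S\ll1+T^{-1/2}\log^{3/2}N\ll1$.

Define $D_U$ like $D$, with $P_U$ in place of $S$. For
$0\leqslant u\leqslant\delta$,
\begin{align*}
\bigl(P_U(t+u)-P_U(t)\bigr)^2
&=2\int\limits_0^u\bigl(P_U(t+v)-P_U(t)\bigr)\,P_U'(t+v)\,\mathrm dv\\
&\leqslant2\int\limits_0^\delta
\bigl|P_U(t+v)-P_U(t)\bigr|\,\bigl|P_U'(t+v)\bigr|\,\mathrm dv.
\end{align*}
The last expression does not depend on $u$, so it bounds $D_U(t)^2$. Averaging
over $t$ and using the Cauchy--Schwarz inequality and \eqref{blocks}, we get
$\norm{D_U}^2\ll\delta\,w_U$. Since $0\leqslant D\leqslant\sum_UD_U$,
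\[\norm D\ll\delta^{1/2}\sum_Uw_U^{1/2}
\ll\delta^{1/2}\left(\log N+N^{1/4}\,T^{-1/2}\log^{1/2}N\right).\qedhere\]
\end{proof}

\begin{lemma}\label{weight}
Let $m\leqslant N$ be a positive integer, and put
\[\psi(t)=1+\operatorname{sgn}(c_m)\cos\!\left(\sqrt m\,t-\frac\pi4\right).\]
Then $0\leqslant\psi\leqslant2$ and
$\mean{S\psi}=\frac12|c_m|+O_m(T^{-1})$.
\end{lemma}

\begin{proof}
The product $\cos(\sqrt n\,t-\pi/4)\,\psi(t)$ equals
\[\cos\!\left(\sqrt n\,t-\frac\pi4\right)
+\frac{\operatorname{sgn}(c_m)}2
\Bigl(\cos\bigl((\sqrt n-\sqrt m)\,t\bigr)
+\sin\bigl((\sqrt n+\sqrt m)\,t\bigr)\Bigr).\]
The frequency zero occurs only for $n=m$, and contributes $|c_m|/2$ to
$\mean{S\psi}$. Every other frequency is $\gg_m\sqrt n$ in absolute value. By
\eqref{integral}, the Cauchy--Schwarz inequality and \eqref{coefficients},
these frequencies contribute
\[\ll_m\frac1T\sum_{n\leqslant N}\frac{|c_n|}{\sqrt n}
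\ll\frac1T\sum_UU^{-1/4}\ll\frac1T.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{longer}}

\paragraph{Reduction to a real trigonometric sum.}
Let $m$ be the least index with $a(m)\neq0$; it depends only on $F$. Put
\[N=k\,M^{1/2+\varepsilon/2},\qquad T=\frac{\pi\sqrt M}k
\qquad\text{and}\qquad t=\frac{4\pi\sqrt x}k.\]
For large $M$ we have $m<N\leqslant M$ and $T\gg M^\varepsilon$, so that
$T\geqslant\log^3N$. The range $M\leqslant x\leqslant2M$ corresponds to
$4T\leqslant t\leqslant4\sqrt2\,T$. Define $S$ by \eqref{S} with
\[c_n=n^{-3/4}\,\Re\left(e^{-i\theta}\,a(n)\,
e\!\left(\frac{-n\overline h}k\right)\right)\qquad(n\leqslant N).\]
Whatever the real number $\theta$ is, \eqref{coefficients} follows from
\eqref{rankin}.

As a function of $\theta$, the coefficient $c_m$ has the form
$m^{-3/4}|a(m)|\cos(\theta-\varphi)$. If $\theta_0$ is the midpoint of $J$,
then one of the two points $\theta_0\pm\varepsilon/2$ is at distance at least
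$\varepsilon/2$ from every zero of this cosine. We take that point as $\theta$.
Then
\[\left]\theta-\frac\pi2,\theta+\frac\pi2\right[\subseteq J
\qquad\text{and}\qquad
|c_m|\geqslant\eta,\]
where $\eta=m^{-3/4}|a(m)|\sin(\varepsilon/2)>0$ depends only on $F$ and
$\varepsilon$.

Theorem \ref{voronoi}, with $\varepsilon/8$ in place of $\varepsilon$, gives
for $x\in[M,2M]$
\[\Re\left(e^{-i\theta}A\!\left(x,\frac hk\right)\right)
=\frac{k^{1/2}x^{1/4}}{\pi\sqrt2}\Bigl(S(t)+O\bigl(M^{-\varepsilon/8}\bigr)\Bigr).\]
For large $M$, this real part is positive and $\gg k^{1/2}M^{1/4}$ whenever
$S(t)\geqslant\eta/16$. Both assertions of \eqref{conclusion} therefore hold at
every such point.

\paragraph{A set of positive proportion.}
We apply Lemma \ref{increments} with
\[\delta=\frac{\gamma\,L}{k\,M^{1/2}}
=\gamma\,\min\left\{\log^{-2}M,\ k^{-3/2}M^{1/4-\varepsilon/2}\right\},\]
where $0<\gamma<1$. Since $\log N\leqslant\log M$ and
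\[\frac{N^{1/2}\log N}T\ll k^{3/2}M^{-1/4+\varepsilon/4}\log M
\ll k^{3/2}M^{-1/4+\varepsilon/2},\]
we obtain $\norm S\ll1$ and $\norm D^2\ll\gamma$. We fix $\gamma$,
independently of $M$, $h$, $k$ and $J$, so small that
$\norm D\leqslant\eta/16$. Lemma \ref{weight} then gives, for large $M$,
\[\mean{(S-D)\,\psi}\geqslant\frac\eta2-O(T^{-1})-2\norm D\geqslant\frac\eta4.\]
Let
\[E=\left\{t\in[4T,5T]:\ S(t)-D(t)\geqslant\frac\eta{16}\right\}.\]
The function $(S-D)\,\psi$ is at most $2|S|$ on $E$, and at most $\eta/8$ on
the rest of $[4T,5T]$. By the Cauchy--Schwarz inequality,
\[\frac\eta4\leqslant\frac\eta8+2\left(\frac{|E|}T\right)^{1/2}\norm S,\]
and hence $|E|\gg T$.

\paragraph{The intervals.}
Take a maximal set of points $t_1,\ldots,t_R\in E$ with mutual distances at
least $2\delta$. Every point of $E$ is within $2\delta$ of one of them, so
\[R\geqslant\frac{|E|}{4\delta}\gg\frac T\delta\gg\frac ML.\]
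The intervals $[t_r,t_r+\delta]$ are pairwise disjoint and lie in
$[4T,5T+1]\subseteq[4T,4\sqrt2\,T]$. By the definition of $D$, throughout
$[t_r,t_r+\delta]$ we have
\[S(t)\geqslant S(t_r)-D(t_r)\geqslant\frac\eta{16}.\]
The corresponding intervals in the variable $x$ are thus pairwise disjoint
subintervals of $[M,2M]$ on which \eqref{conclusion} holds. Since
$\mathrm dx/\mathrm dt=k\sqrt x/(2\pi)$, each has length at least
$\delta\,k\sqrt M/(2\pi)=\gamma L/(2\pi)$. This proves Theorem \ref{longer},
and with it Theorem \ref{oscillation}.\qed

\end{document}
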